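# The vectorial Stefan problem of type-I superconductivity: a sharp criterion for well-posedness in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The front between the normal and superconducting phases of a type-I superconductor obeys the vectorial Stefan model of Chapman, Howison and Ockendon. We treat its initial value problem in three dimensions, without symmetry and without a regularizing curvature term. The problem is locally well posed for smooth data if the field strength has positive derivative from the front into the normal phase. It is ill posed if this derivative is negative at one point.

## 1. Introduction

### 1.1 The problem

Let $\Omega(t)$ be the normal region and $H$ the magnetic field. In suitable units the model [5, 6] reads

$$
\begin{aligned}
&\partial_tH=\Delta H,\quad \operatorname{div}H=0 &&\text{in }\Omega(t),\\
&|H|=1,\quad H\cdot\nu=0,\quad \operatorname{curl}H\times\nu=-VH&&\text{on }\Gamma(t),\\
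&H\times\nu=H_e\times\nu&&\text{on }\Sigma .
\end{aligned}\tag{1.1}
$$

Here $\Omega(t)$ is a bounded smooth domain in $\mathbb R^3$, $\mathbb R^2\times\mathbb T$ or $\mathbb T^2\times\mathbb R$. Its boundary is the disjoint union of the closed free surface $\Gamma(t)$ and a fixed closed surface $\Sigma$, which may be empty. The outer normal is $\nu$, the velocity of $\Gamma(t)$ in the direction $\nu$ is $V$, and $H_e(t,x)$ is a given smooth field.

Since $H$ is a unit tangent field, each component of $\Gamma(t)$ is a torus. Typical geometries are rings, periodic wires and periodic slabs.

### 1.2 Previous results

The model and its formal instabilities were studied by Chapman [5] and by Chapman, Howison and Ockendon [6]. The rigorous results concern reductions or modifications of it.

- Friedman and Hu [7] proved existence, uniqueness and asymptotics under assumptions that reduce the problem to essentially one space variable.
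- Bronsard and Stoth [3] derived the model from the Ginzburg–Landau equations in cylindrical symmetry.
- For $H=(0,0,H_3(t,x_1,x_2))$, it is the scalar one-phase Stefan problem, whose local theory is known [9, 11].
- For a planar field depending on two variables, it is the parabolic Bernoulli problem of flame propagation [2, 4].
- Yi [16] proved classical existence and uniqueness for a three-dimensional model whose interface condition contains the mean curvature.

To my knowledge, local existence for (1.1) itself, for general three-dimensional data, has remained open.

### 1.3 Results

Fix a datum $(\Omega_0,H_0)$, with free surface $\Gamma_0$ and normal $\nu_0$. Let $\pi$ be the nearest-point projection onto $\Gamma_0$. Let $\eta$ be a cutoff supported in a thin tubular neighbourhood of $\Gamma_0$ and equal to $1$ near $\Gamma_0$. For a function $h$ on $\Gamma_0$ with $|h|<\delta_0$, where $\delta_0$ is small, the Hanzawa map

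$$\Phi_h(x)=x+\eta(x)\,h(\pi x)\,\nu_0(\pi x)$$

is a diffeomorphism. We identify $(\Phi_h(\Omega_0),H)$ with $u=(h,H\circ\Phi_h)$. We write $|\cdot|_k$ for the $C^k$ norm in all variables. "Smooth" means $C^\infty$ up to the boundary and up to $t=0$.

A smooth function is *flat* if it vanishes to infinite order at $t=0$. A datum is *compatible* if it is the initial value of a smooth family satisfying (1.1) up to flat errors. These are the usual compatibility conditions, and they are necessary for a smooth solution to exist.

**Definition.** Problem (1.1) is *well posed at* a compatible datum $u_0$ if there is $T>0$ with the following two properties.

1. There is a smooth solution $u$ on $[0,T]$ with datum $u_0$.
2. For every $m$ there are $k,\delta,C$ such that every compatible $\tilde u_0$ with $|\tilde u_0-u_0|_k<\delta$ has a smooth solution $\tilde u$ on $[0,T]$ with
$$|\tilde u-u|_m\le C|\tilde u_0-u_0|_k.\tag{1.2}$$

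Put
$$G=-\partial_\nu|H|\quad\text{on }\Gamma(t),\qquad G_0=G|_{t=0}.$$

**Theorem 1.** If $u_0$ is compatible and $G_0>0$ on $\Gamma_0$, then (1.1) is well posed at $u_0$. The solution is unique among smooth solutions as long as $G>0$.

**Theorem 2.** If $u_0$ is compatible and $G_0<0$ at some point, then (1.1) is not well posed at $u_0$. If a smooth solution exists, property 2 fails for $m=2$, however small $T$ is.

**Proposition 3.**

(a) Let $\Omega_0$, $H_e$, a smooth unit tangent field $e$ on $\Gamma_0$ and $g\in C^\infty(\Gamma_0)$ be arbitrary. There is a compatible datum with $H_0=e$ and $G_0=g$ on $\Gamma_0$.

(b) There is a smooth solution with $|H|>1$ on $\Sigma$ at all times, which starts with $G>0$ and with $|H|>1$ in the normal region, and for which $G$ later becomes negative.

Let $\mathrm{II}(a,a)=a\cdot\nabla_a\nu$. We shall see that solutions satisfy
$$G=V+\mathrm{II}(H,H).$$
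In the scalar Stefan reduction the last term vanishes, and the criterion is the familiar $V>0$. In general the direction of motion does not decide well-posedness. The behaviour in (b) is impossible in the scalar reduction, by Hopf's lemma.

We do not treat the borderline case $\min G_0=0$, or data of limited smoothness.

### 1.4 Method

We follow the strategy that Lippoth and Prokert [14] used for an evaporation front. They split the linearization into standard boundary value problems and one scalar dynamic boundary condition with an inhomogeneous symbol. They then estimate the front in a norm adapted to the whole symbol. Here that symbol is

$$\lambda+(H\cdot\xi)^2+iY\cdot\xi+G\sqrt{\lambda+|\xi|^2},$$

with a real drift $Y$. Its second-order part degenerates in a direction that depends on the solution, so we replace the Newton polygon theory used in [14] by an energy estimate.

Two facts close the argument. First, $|H|^2$ can be treated as a separate unknown, which is more regular than $H$. Second, the boundary conditions for $H$ involve the slope of the front only in the direction of $H$. In that direction the symbol gains an extra half derivative.

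We also use Alinhac's good unknown [1] and, as Hanzawa [11] did, the Nash–Moser theorem. Theorem 2 uses oscillatory test functions in the manner of Lax [13], and a notion of ill-posedness like that of Guo and Tice [8].

## 2. An extended system

Write $E=\operatorname{curl}H$. On a surface where $|H|=1$ and $H\cdot\nu=0$, use the positive orthonormal frame
$$e_1=H,\qquad e_2=\nu\times H,\qquad e_3=\nu .$$
Since $(E\times\nu)_i=\nu_j(\partial_jH_i-\partial_iH_j)$, we have
$$(E\times\nu)\cdot e_1=-G+\mathrm{II}(H,H),\qquad (E\times\nu)\cdot e_2=-H\cdot E .$$
Thus $E\times\nu=-VH$ is equivalent to
$$H\cdot\operatorname{curl}H=0,\qquad V=G-\mathrm{II}(H,H).\tag{2.1}$$

Fix a cutoff $\chi(x)$ equal to $1$ near $\operatorname{supp}\eta$ and to $0$ near $\Sigma$. If $H$ solves the heat equation, then $q=\frac12\chi(|H|^2-1)$ satisfies $(\partial_t-\Delta)q=\mathcal R$, where
$$\mathcal R(x,H,\nabla H)=-\chi|\nabla H|^2-\nabla\chi\cdot\nabla|H|^2-\tfrac12(|H|^2-1)\Delta\chi .$$
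Now regard $q$ as an independent unknown. With $H_\tau$ the tangential part of $H$, consider

$$
\begin{aligned}
&(\partial_t-\Delta)H=0,\quad(\partial_t-\Delta)q-\mathcal R=0&&\text{in }\Omega(t),\\
&\tfrac12(|H|^2-1)=0,\quad H\cdot\nu=0,\quad H\cdot\operatorname{curl}H=0&&\text{on }\Gamma(t),\\
&(H-H_e)\times\nu=0,\quad\operatorname{div}H=0&&\text{on }\Sigma,\\
&q=0&&\text{on }\partial\Omega(t),\\
&V+\partial_\nu q+\mathrm{II}(H_\tau,H_\tau)=0&&\text{on }\Gamma(t).
\end{aligned}\tag{2.2}
$$

**Lemma 4.** Suppose $\operatorname{div}H_0=0$ and $q(0)=\frac12\chi(|H_0|^2-1)$. Then (1.1) and (2.2) are equivalent for smooth solutions.

*Proof.* We have shown that (1.1) implies (2.2). Conversely, assume (2.2). The function $q-\frac12\chi(|H|^2-1)$ solves the heat equation with zero initial and boundary values, so it vanishes. Hence (2.1) holds, and $\nu\times E=VH$.

It remains to show that $d=\operatorname{div}H$ vanishes. Let $\mathbf 1$ be the indicator function of $\Omega(t)$. The conditions $\nu\times E=VH$ and $H\cdot\nu=0$ give, in distributions near $\Gamma(t)$,
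$$\partial_t(\mathbf 1H)+\operatorname{curl}(\mathbf 1E)=\mathbf 1\nabla d,\qquad \operatorname{div}(\mathbf 1H)=\mathbf 1d .$$
Therefore $\partial_t(\mathbf 1d)=\operatorname{div}(\mathbf 1\nabla d)$. The surface part of this identity is
$$\partial_\nu d+Vd=0\quad\text{on }\Gamma(t).\tag{2.3}$$
Also, $d$ solves the heat equation and vanishes on $\Sigma$. By the trace inequality,
$$\frac{d}{dt}\int_{\Omega(t)}d^2=-2\int_{\Omega(t)}|\nabla d|^2-\int_{\Gamma(t)}Vd^2\le C\int_{\Omega(t)}d^2 .$$
Since $d(0)=0$, we get $d=0$. ∎

## 3. Linearization

In Sections 3–5 write $\Omega=\Omega_0$ and $\Gamma=\Gamma_0$. Put $U=(h,H\circ\Phi_h,q\circ\Phi_h)$. Let $\mathcal F(U)$ be the list of left sides in (2.2), pulled back by $\Phi=\Phi_h$. We usually suppress composition with $\Phi$.

Call a smooth $U$ on $[0,T]$ *admissible* if, on $[0,T]\times\Gamma$,
$$|h|<\delta_0,\qquad H_\tau\ne0,\qquad\gamma:=-\nu_0\cdot\nabla q>0 .$$
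It need not be a solution. Put $\theta=\nu_0\cdot\nu>0$. For solutions of (1.1), $\gamma=\theta G$.

For a variation $\dot U=(\dot h,\dot H,\dot q)$, let $\dot\Phi=\eta\,(\dot h\nu_0)\circ\pi$ and define
$$b=\dot H-(\dot\Phi\cdot\nabla)H,\qquad w=\dot q-\dot\Phi\cdot\nabla q,\qquad\rho=\gamma\dot h .\tag{3.1}$$
The variation of a pulled-back differential expression $\mathcal G[H,q]$ is $\mathcal G'(b,w)+\dot\Phi\cdot\nabla\mathcal G$. Its second term contains no derivative of $\dot h$.

For the geometric terms, use coordinates on $\Gamma$ and write $H_\tau=X^i\partial_i\Phi$. This defines a vector field $X=X^i\partial_i$ on $\Gamma$. Both $\nu$ and $X$ depend smoothly on the point and on $(h,dh,H)$. Moreover,
$$V=\theta\,\partial_th,\qquad \mathrm{II}(H_\tau,H_\tau)=-\theta X^iX^j\partial_{ij}h+(\text{a function of }x,h,dh,H).$$
From $\dot\nu\cdot\nu=0$ and $\dot\nu\cdot\partial_i\Phi=-\nu\cdot\partial_i\dot\Phi$ we obtain
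$$H\cdot\dot\nu=-\theta X\dot h+c\dot h .$$
Here and below, $c$ denotes various smooth scalar or matrix coefficients.

Multiply the last row of $\mathcal F'(U)\dot U$ by $\gamma/\theta$. The linearized system for $W=(b,w,\rho)$ becomes

$$
\begin{aligned}
&\mathcal Lb+c\bar\rho=f_1&&\text{in }\Omega,&&\text{(a)}\\
&\mathcal B_0b+cX\rho+c\rho=g_1,\quad\mathcal B_1b+c\rho=g_2&&\text{on }\partial\Omega,&&\text{(b)}\\
&\mathcal Lw+c\nabla b+cb+c\bar\rho=f_2&&\text{in }\Omega,&&\text{(c)}\\
&w-\rho=g_3&&\text{on }\partial\Omega,&&\text{(d)}\\
&\partial_t\rho-X^2\rho+Y\rho+\kappa\,\partial_aw+cb+c\rho=g_4&&\text{on }\Gamma.&&\text{(e)}
\end{aligned}\tag{3.2}
$$

The notation is as follows.

- We set $\rho=0$ on $\Sigma$ and $\bar\rho=\rho\circ\pi$. The coefficients of $\bar\rho$ are supported in $\operatorname{supp}\eta$.
- $\mathcal L=\partial_t-\partial_ia^{ij}\partial_j+a^i\partial_i$ is the pulled-back heat operator, and $\partial_a=\nu_{0,i}a^{ij}\partial_j$ is its outer conormal derivative.
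- $Y$ is a real vector field on $\Gamma$, and $\kappa>0$.
- On $\Gamma$, $\mathcal B_0b=(H\cdot b,\nu\cdot b)$ and $\mathcal B_1b=H\cdot\operatorname{curl}b+E\cdot b$.
- On $\Sigma$, $\mathcal B_0b=b\times\nu$ (with values in $T\Sigma$) and $\mathcal B_1b=\operatorname{div}b$.

All coefficients are smooth functions of $x$ and of derivatives of $U$ of order at most three, evaluated at $x$ or $\pi x$.

**Lemma 5.** For admissible $U$, the system $(\mathcal L,\mathcal B_0,\mathcal B_1)$ satisfies the parabolic complementing condition.

*Proof.* The condition is invariant under $\Phi$, so we check it in the physical variables. At a boundary point take $e_3=\nu$. The decaying modes are
$$b=Be^{\lambda t+i\xi\cdot x'+\omega x_3},\qquad x_3<0,\qquad\omega=\sqrt{\lambda+|\xi|^2},$$
where $\operatorname{Re}\lambda\ge0$ and $(\lambda,\xi)\neq0$. In particular $\operatorname{Re}\omega>0$. We must show that the homogeneous principal boundary conditions force $B=0$.

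On $\Sigma$ they say $B_1=B_2=\omega B_3=0$. On $\Gamma$ take $e_1=H_\tau/|H_\tau|$. Then $\mathcal B_0b=0$ gives $B_1=B_3=0$. The remaining condition is $(-|H_\tau|\omega+i\xi_1H_3)B_2=0$, so $B_2=0$. ∎

## 4. The linear theory

**Proposition 6.** Let $U$ be admissible on $[0,T]$. For every flat $f$, the equation $\mathcal F'(U)\dot U=f$ has a unique flat solution. There is a fixed integer $r$ such that, for all $j$,
$$|\dot U|_j\le C_j\big(|f|_{j+r}+|U|_{j+r}|f|_r\big).\tag{4.1}$$
The constants are locally uniform for $U$ in $C^r$. The estimate also holds with $\dot U$ and $f$ restricted to $[0,\tau]$, uniformly in $\tau\in(0,T]$.

### 4.1 Standard parabolic facts

Extend flat functions by zero to $t<0$, and take space-time norms over $(-\infty,\tau]$. Write $H^aH^s=H^a_t(H^s_x)$ and $H^{s,s/2}=L^2H^s\cap H^{s/2}L^2$. Let $\mathcal C^s$ be the parabolic Hölder space $C^{s,s/2}$ of functions vanishing for $t\le0$.

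We use Solonnikov's theory of parabolic systems ([15]; [12, Ch. VII, §10]). Under the complementing condition, $(\mathcal L,\mathcal B_0,\mathcal B_1)$ is an isomorphism
$$\mathcal C^s\to\mathcal C^{s-2}\times\mathcal C^s\times\mathcal C^{s-1}\qquad(s>2,\ s\notin\mathbb N),$$
and
$$\|\phi\|_{H^{2,1}}\lesssim\|\mathcal L\phi\|_{L^2}+\|\mathcal B_0\phi\|_{H^{3/2,3/4}}+\|\mathcal B_1\phi\|_{H^{1/2,1/4}} .\tag{4.2}$$
The same holds for the scalar Dirichlet problem, and for scalar parabolic equations on a closed surface. The constant in (4.2) is stable under small perturbations of the coefficients. It is uniform in $\tau\le T$, by extension of the data and causality.

Fix finitely many vector fields $Z_i$ on $\overline\Omega$ that generate, over $C^\infty(\overline\Omega)$, all vector fields tangent to $\partial\Omega$. For any norm put
$$\|\phi\|^+=\|\phi\|+\sum_i\|Z_i\phi\| .$$
The trace theorem and the Dirichlet estimate, applied to $\phi$ and $Z_i\phi$, give
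$$\|\nabla\phi\|_{L^2H^{3/2}(\Gamma)}\lesssim\|\phi\|^+_{H^{2,1}}\lesssim\|\mathcal L\phi\|^+_{L^2}+\|\phi|_{\partial\Omega}\|^+_{H^{3/2,3/4}} .\tag{4.3}$$

### 4.2 The basic estimate

To construct solutions later, replace $X^2$ in (3.2e) by $\sum_lX_l^2$, where
$$X_0=X,\qquad X_l=\sqrt\varepsilon\,Z_l|_\Gamma\quad(l\ge1),\qquad0\le\varepsilon\le1 .$$
Write the resulting system as $\mathbb L_\varepsilon W=F$. All constants in §4.2 and §4.3 are independent of $\varepsilon$ and $\tau$, and locally uniform for $U$ in $C^{10}$. Define

$$\|W\|_{\mathbb E}=\|b\|_{H^{2,1}}+\|w\|^+_{H^{2,1}}+\|\rho\|_{L^2H^{5/2}}+\|\rho\|_{H^1H^1}+\sum_l\|X_l\rho\|_{L^2H^2},$$

$$\|F\|_{\mathbb F}=\|f_1\|_{L^2}+\|f_2\|^+_{L^2}+\|g_1\|_{H^{3/2,3/4}}+\|g_2\|_{H^{1/2,1/4}}+\|g_3\|^+_{H^{3/2,3/4}}+\|g_4\|_{L^2H^{3/2}} .$$

**Lemma 7.** Every flat $W$ satisfies $\|W\|_{\mathbb E}\lesssim\|\mathbb L_\varepsilon W\|_{\mathbb F}$.

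*Proof.* Put $F=\mathbb L_\varepsilon W$ and
$$\ell=\|\rho\|_{L^2H^2}+\|\rho\|_{H^{3/4}H^1}+\sum_l\|X_l\rho\|_{L^2H^{3/2}},\qquad A=\|F\|_{\mathbb F}+\ell .$$
We first prove $\|W\|_{\mathbb E}\lesssim A$.

*Step 1: the field.* The only derivative of $\rho$ in (3.2b) is $X\rho$, and $\|X\rho\|_{H^{3/2,3/4}}\lesssim\ell$. By Lemma 5 and (4.2),
$$\|b\|_{H^{2,1}}\lesssim A .$$

*Step 2: reduction to the front.* Write $w=v+w'$, where $v$ is the flat solution of $\mathcal Lv=0$ with $v=\rho$ on $\partial\Omega$. Then $\|v\|_{H^{2,1}}\lesssim A$.

By Step 1 and (3.2c), $\|\mathcal Lw'\|^+_{L^2}\lesssim A$. Also $w'=g_3$ on $\partial\Omega$. So (4.3) gives $\|w'\|^+_{H^{2,1}}\lesssim A$, and the last equation becomes
$$\partial_t\rho-\sum_lX_l^2\rho+Y\rho+\kappa\,\partial_av=g,\qquad\|g\|_{L^2H^{3/2}}\lesssim A .\tag{4.4}$$

*Step 3: commutators.* For a word $Z^\alpha$ of length at most two, put $\rho_\alpha=Z^\alpha\rho$ and $v_\alpha=Z^\alpha v$. Then $v_\alpha=\rho_\alpha$ on $\partial\Omega$. The identity
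$$[Z,X_l^2]=2[Z,X_l]X_l+[X_l,[Z,X_l]]\tag{4.5}$$
shows that $[Z^\alpha,X_l^2]=PX_l+P'$, where $P,P'$ are operators on $\Gamma$ of order at most two. Hence
$$\|[Z^\alpha,X_l^2]\rho\|_{H^{-1/2}}\lesssim\|X_l\rho\|_{H^{3/2}}+\|\rho\|_{H^{3/2}} .$$
The operator $[Z^\alpha,Y]$ has order at most two. The term $[Z^\alpha,\kappa\partial_a]v$ is a tangential operator of order at most one applied to $\nabla v|_\Gamma$. Its $H^{-1/2}$ norm is therefore at most $C\|v\|_{H^2(\Omega)}$. Consequently
$$\partial_t\rho_\alpha-\sum_lX_l^2\rho_\alpha+Y\rho_\alpha+\kappa\,\partial_av_\alpha=g_\alpha,\qquad\|g_\alpha\|_{L^2H^{-1/2}}\lesssim A .\tag{4.6}$$

In $\Omega$, the function $\mathcal Lv_\alpha=[\mathcal L,Z^\alpha]v$ is a sum of terms $Z_iPv$ and $Pv$, with $P$ a spatial operator of order at most two. Integrating $Z_i$ by parts produces no boundary term. Thus
$$\Big|\int_\Omega v_\alpha\,\mathcal Lv_\alpha\Big|\lesssim\|v\|_{H^2}\|v_\alpha\|_{H^1} .\tag{4.7}$$

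*Step 4: energy.* Multiply (4.6) by $\rho_\alpha/\kappa$ and integrate over $\Gamma$. Green's formula gives
$$\int_\Gamma\rho_\alpha\,\partial_av_\alpha=\frac12\frac d{dt}\int_\Omega v_\alpha^2+\int_\Omega a^{ij}\partial_iv_\alpha\partial_jv_\alpha+\int_\Omega v_\alpha\,(a^i\partial_iv_\alpha-\mathcal Lv_\alpha).$$
Integration by parts on $\Gamma$ gives
$$-\int_\Gamma\frac{\rho_\alpha X_l^2\rho_\alpha}{\kappa}\ge\frac12\int_\Gamma\frac{|X_l\rho_\alpha|^2}{\kappa}-C\|\rho_\alpha\|_{L^2}^2,\qquad\Big|\int_\Gamma\frac{\rho_\alpha Y\rho_\alpha}{\kappa}\Big|\lesssim\|\rho_\alpha\|^2_{L^2}.$$
Use $\kappa>0$, (4.7), the trace bound $\|\rho_\alpha\|_{H^{1/2}}\lesssim\|v_\alpha\|_{H^1}$ and Young's inequality. For some $c_0>0$ we obtain
$$\frac d{dt}\Big(\int_\Gamma\frac{\rho_\alpha^2}\kappa+\int_\Omega v_\alpha^2\Big)+c_0\Big(\|v_\alpha\|_{H^1}^2+\sum_l\|X_l\rho_\alpha\|_{L^2}^2\Big)\lesssim\|g_\alpha\|_{H^{-1/2}}^2+\|v\|_{H^2}^2+\|\rho\|_{H^2}^2 .$$
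Integrate in time and sum over $\alpha$. Since $[Z^\alpha,X_l]$ has order at most two,
$$\|\rho\|_{L^2H^{5/2}}+\sum_l\|X_l\rho\|_{L^2H^2}\lesssim A .$$
Now (4.3) gives $\|v\|^+_{H^{2,1}}\lesssim A$, and then (4.4) gives $\|\partial_t\rho\|_{L^2H^1}\lesssim A$. This proves $\|W\|_{\mathbb E}\lesssim A$.

*Step 5: removing $\ell$.* By interpolation, for every $\delta>0$,
$$\ell\le\delta\|W\|_{\mathbb E}+C_\delta\|\rho\|_{L^2H^1} .$$
Let $y(s)$ be the value of $\|W\|_{\mathbb E}^2$ on $(-\infty,s]$. Since $\rho(0)=0$, we have $\|\rho(s)\|_{H^1}^2\le Ty(s)$. Taking $\delta$ small yields
$$y(s)\le C\|F\|_{\mathbb F}^2+C\int_0^sy(s')\,ds'\qquad(0\le s\le\tau).$$
Gronwall's inequality completes the proof. ∎

### 4.3 Tame estimates

Put $m_j=1+|U|_{j+10}$ and $\phi_j=|F|_{j+10}+m_j|F|_{10}$. By the standard composition and interpolation inequalities [10, II.2.2], the $C^{j+7}$ norms of the coefficients are $O(m_j)$, and $m_i\phi_j\lesssim\phi_{i+j}$. Constants may now depend on $j$. By induction,
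$$x_j\lesssim\phi_j+\sum_{i<j}m_{j-i}x_i\ \text{ for all }j\quad\Longrightarrow\quad x_j\lesssim\phi_j\ \text{ for all }j .\tag{4.8}$$

Let $D^\beta$ denote words in $\partial_t$ and the $Z_i$, and put $n_j=\sum_{|\beta|\le j}\|D^\beta W\|_{\mathbb E}$. Apply Lemma 7 to $D^\beta W$ with $|\beta|=j\ge1$. We must bound $[D^\beta,\mathbb L_\varepsilon]W$ in $\mathbb F$.

The terms containing $\bar\rho$ contribute at most $C\sum_{i<j}m_{j-i}n_i$, because $\|D\rho\|_{L^2H^1}\lesssim\|W\|_{\mathbb E}$. By Leibniz' rule, every other term is an $i$-fold commutator applied to $D^{\beta'}W$, where $i\ge1$ and $|\beta'|=j-i$. There are three cases.

* **Terms not coming from $X_l^2$.** In each row these are spatial operators of no higher order than the original ones. With arbitrary smooth coefficients, such operators are bounded from $\mathbb E$ to $\mathbb F$. This follows from the trace theorems, from (4.3), and from $\|\nabla_\Gamma\rho\|_{H^{3/2,3/4}}\lesssim\|W\|_{\mathbb E}$. They contribute $Cm_in_{j-i}$.

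* **Commutators of $X_l^2$ with $i\ge2$.** These have order two, and their coefficients are $O(m_{i-1})$ in $C^2$. They contribute
$$Cm_{i-1}\|D^{\beta'}\rho\|_{L^2H^{7/2}}\lesssim m_{i-1}n_{j-i+1}.$$

* **Commutators of $X_l^2$ with $i=1$.** Identity (4.5) also holds for $Z=\partial_t$. Moreover $\|X_lD^{\beta'}\rho\|_{L^2H^3}\lesssim n_j$. By interpolation these terms contribute
$$C\|X_lD^{\beta'}\rho\|_{L^2H^{5/2}}+Cn_{j-1}\le\delta n_j+C_\delta n_{j-1}.$$

Absorb $\delta n_j$ and use (4.8). This gives $n_j\lesssim\phi_j$.

Next let $s_j$ be the full space-time $H^j$ norm of $W$. The quantity $n_j$ controls the derivatives of $\rho$ of order at most $j$, and those of $(b,w)$ away from the boundary. In collar coordinates with normal variable $z$, it also controls those containing at most one $\partial_z$.

For the other derivatives, solve (3.2a,c) for $\partial_z^2(b,w)$ and differentiate $j-2$ times. Terms in $W$ in which no derivative falls on a coefficient contain fewer normal derivatives. The remaining terms are bounded by $C(\phi_j+\sum_{i<j}m_{j-i}s_i)$. Induction on the number of normal derivatives gives
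$$s_j\lesssim\phi_j+\sum_{i<j}m_{j-i}s_i .$$
By (4.8) and the Sobolev embedding,
$$|W|_j\lesssim\phi_{j+3}.\tag{4.9}$$

### 4.4 Proof of Proposition 6

Let $F$ be flat, $\varepsilon>0$ and $s=5/2$. Given $\rho\in\mathcal C^{s+1}$, solve (3.2a,b) for $b\in\mathcal C^s$. Then solve (3.2c,d) for $w\in\mathcal C^{s+1}$. Finally solve the uniformly parabolic equation
$$\partial_t\rho'-\sum_lX_l^2\rho'+Y\rho'+c\rho'=g_4-\kappa\,\partial_aw-cb$$
on $\Gamma$. Its right side is in $\mathcal C^s$, so $\rho'\in\mathcal C^{s+2}$.

The affine map $\rho\mapsto\rho'$ therefore has compact linear part on $\mathcal C^{s+1}$. Repeating the gain of one derivative shows that its fixed points are smooth and flat. For $F=0$, the only fixed point is zero, by Lemma 7. The Fredholm alternative gives a flat solution of $\mathbb L_\varepsilon W=F$.

The bounds (4.9) are uniform in $\varepsilon$. A subsequence thus converges in $C^\infty$, as $\varepsilon\to0$, to a flat solution of (3.2). This solution is unique by Lemma 7. Inverting (3.1) and using the product inequality in $C^j$ turns (4.9) into (4.1). ∎

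## 5. Proof of Theorem 1

We use the Nash–Moser theorem in Hamilton's form [10, III.1.1.1 and II.3.1.1]:

> Let $\Psi$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. Suppose every $\Psi'(x)$ is invertible, and $(x,f)\mapsto\Psi'(x)^{-1}f$ is continuous and tame. Then $\Psi$ has smooth tame local inverses.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of smooth unknowns and right sides on $[0,T]$. Let $\mathcal X_0$ and $\mathcal Y_0$ be their flat subspaces. These spaces are tame, because Seeley extension makes them direct summands of the spaces in [10, II.1.3].

The map $\mathcal F$ is smooth tame, since it is composed of nonlinear differential operators, traces and $h\mapsto\eta\,h\circ\pi$. By Proposition 6, the inverse of $\mathcal F'(U):\mathcal X_0\to\mathcal Y_0$ is tame. It is continuous in $(U,f)$ by (4.1) and the resolvent identity.

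Fix an admissible $U_*$. Near $(U_*,0)\in\mathcal X\times\mathcal X_0$ consider
$$\Psi(U,S)=\big(U,\ \mathcal F(U+S)-\mathcal F(U)\big)\in\mathcal X\times\mathcal Y_0 .$$
Its derivative is triangular, so Hamilton's theorem applies. We obtain:

**(NM)** For $U$ near $U_*$ in $\mathcal X$ and $f$ near $0$ in $\mathcal Y_0$, the equation $\mathcal F(U+S)=\mathcal F(U)+f$ has a flat solution $S$. It tends to $0$ as $(U,f)\to(U_*,0)$.

**Existence.** Take a family solving (1.1) up to flat errors, and set $q=\frac12\chi(|H|^2-1)$. By the computations of Section 2, the resulting $U_*$ has $\mathcal F(U_*)$ flat. Since $G_0>0$, it is admissible for small $T$.

Let $\vartheta\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$. By flatness, $f=-\vartheta(t/\tau)\mathcal F(U_*)$ tends to $0$ in $\mathcal Y_0$ as $\tau\to0$. For small $\tau$, (NM) gives an admissible solution $U$ of (2.2) on $[0,\tau]$. By Lemma 4 it solves (1.1). Rename this interval $[0,T]$.

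**Taylor coefficients.** The three evolution equations in (2.2) express $\partial_tU$ through at most two spatial derivatives of $U$. Hence, for exact solutions and for solutions up to flat errors, $\partial_t^jU(0)$ is determined by $U(0)$. The dependence is locally Lipschitz from $C^{i+2j}$ to $C^i$.

**Uniqueness.** If $\tilde U$ is another solution and $S=\tilde U-U$ is small in $C^{j+2}$, Taylor's formula gives
$$|\mathcal F'(U)S|_j\le C_j|S|_{j+2}^2 .\tag{5.1}$$
If the data agree, then $S$ is flat. On a short interval $[0,\tau]$, the bounds (4.1), (5.1) and interpolation give
$$|S|_0\le C|S|_{r+2}^2\le C'|S|_0\,|S|_{2r+4}.$$
The constants are independent of $\tau$, because $S$ extends by zero to $t<0$. The last factor tends to $0$ with $\tau$, so $S=0$ for a short time. The argument can be restarted at any time at which $G>0$. This proves uniqueness.

**Dependence on the datum.** By Borel's lemma, the map sending an element of $\mathcal X$ to its Taylor series at $t=0$ is a continuous surjection of Fréchet spaces. It is therefore open.

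Let compatible data $\tilde u_0$ tend to $u_0$ in $C^\infty$. By openness we can choose $U^a\to U$ in $\mathcal X$ with the Taylor series determined by $\tilde u_0$. Then $\mathcal F(U^a)$ is flat and tends to $0$. Apply (NM) at $U_*=U$, with $f=-\mathcal F(U^a)$. This gives solutions $\tilde U$ on $[0,T]$ with data $\tilde u_0$, and $S=\tilde U-U\to0$ in $\mathcal X$.

Fix $m$ and put $J=m+r+2$. Let $P$ be the Taylor polynomial of $S$ in $t$ of degree $J$. For large $k$ we have $|P|_J\le C|\tilde u_0-u_0|_k$. The function $S-P$ is the $C^J$ limit of the flat functions $(1-\vartheta(t/\epsilon))(S-P)$, so (4.1) with $j=m$ applies to it. Together with (5.1), this gives
$$|S|_m\le C|P|_J+C|S|_J^2\le C|\tilde u_0-u_0|_k+C|S|_0|S|_{2J}.$$
The last term can be absorbed if $\tilde u_0$ lies in a small $C^\infty$ neighbourhood of $u_0$. After increasing $k$, that neighbourhood contains all compatible data in a $C^k$ ball. This proves (1.2). ∎

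## 6. Proof of Theorem 2

Suppose $G_0(x_*)<0$. Suppose also that a smooth solution exists on $[0,T]$ and that property 2 holds with $m=2$ and some $k$. We derive a contradiction.

### Step 1: a dual inequality

Let $b_0\in C_c^\infty(\Omega_0)$ be divergence free. The datum $(\Omega_0,H_0+\epsilon b_0)$ is compatible: add to $H$ a Borel sum of $\epsilon\sum_j t^j\Delta^jb_0/j!$. Let $u^\epsilon$ be the solutions given by property 2. A subsequence of $(u^\epsilon-u)/\epsilon$ converges in $C^1$ to some $(\dot h,\dot H)$.

Define $b$ by (3.1) and let $\sigma=\theta\dot h$ be the normal displacement. Regard them as functions on $\Omega(t)$ and $\Gamma(t)$. Then
$$b(0)=b_0,\qquad\sigma(0)=0,\qquad|b|_0+|\sigma|_0\le C|b_0|_k .$$
Differentiating the condition $|H|=1$ gives $b\cdot e_1=G\sigma$. Hence
$$\nu\times b=G\sigma e_2-(b\cdot e_2)e_1\quad\text{on }\Gamma(t).\tag{6.1}$$
Also, $\nu\times E=VH$ gives $E=-Ve_2+E_3e_3$ there, where $E_3=E\cdot\nu$.

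Let $\psi$ be a smooth field vanishing near $\Sigma$. Integration by parts shows that every solution of (1.1) satisfies
$$\Big[\int_{\Omega(t)}H\cdot\psi\Big]_0^T=\int_0^T\!\!\int_{\Omega(t)}\Big(H\cdot(\partial_t\psi+\nabla\operatorname{div}\psi)-\operatorname{curl}H\cdot\operatorname{curl}\psi\Big).$$
After pull-back this identity involves only $u$ and its first derivatives. We may therefore differentiate it along our subsequence. In the result, integrate $\operatorname{curl}b\cdot\operatorname{curl}\psi$ by parts and use (6.1). We get

$$\Big[\int_{\Omega(t)}b\cdot\psi+\int_{\Gamma(t)}\sigma H\cdot\psi\Big]_0^T=\int_0^T\!\!\int_{\Omega(t)}b\cdot(\partial_t+\Delta)\psi+\int_0^T\!\!\int_{\Gamma(t)}\big((b\cdot e_2)K_1\psi+\sigma K_2\psi\big),$$

where
$$K_1\psi=e_1\cdot\operatorname{curl}\psi,\qquad K_2\psi=e_1\cdot(\partial_t\psi+\nabla\operatorname{div}\psi)-\big((G-V)e_2+E_3e_3\big)\cdot\operatorname{curl}\psi .$$
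Therefore
$$\Big|\int_{\Omega_0}b_0\cdot\psi(0)\Big|\le C|b_0|_k\Big(|\psi(T)|_0+|(\partial_t+\Delta)\psi|_0+|K_1\psi|_0+|K_2\psi|_0\Big).\tag{6.2}$$
By linearity this also holds for complex $b_0$ and $\psi$.

### Step 2: approximate adjoint solutions

Parametrize $\Gamma(t)$ by $\Theta(t,y)$, $y\in\Gamma_0$, with $\Theta(0,y)=y$ and $\partial_t\Theta=V\nu$. Use collar coordinates $x=\Theta-z\nu$, $0\le z\le z_0$, and write $\psi=\sum_i\psi_ie_i(t,y)$.

Let $\partial_t'$ be the time derivative at fixed $(y,z)$. Let $\partial_1,\partial_2$ be the surface derivatives along $e_1,e_2$. At $z=0$ we have $\partial_t=\partial_t'+V\partial_z$ and $\partial_\nu=-\partial_z$. Thus
$$
\begin{aligned}
K_1\psi&=\partial_z\psi_2+\partial_2\psi_3+c\psi,\\
K_2\psi&=(\partial_t'+G\partial_z+E_3\partial_2)\psi_1+\partial_1\operatorname{div}\psi+c\,\partial_1\psi+c\psi .
\end{aligned}\tag{6.3}
$$

By the flow-box theorem there is a real function $\varphi(y)$ near $x_*$ such that, at $t=0$,
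$$\partial_1\varphi=0,\qquad p(y):=\partial_2\varphi>0 .$$
Choose a compact neighbourhood $O$ of $x_*$ on which this holds and $G_0<0$. For large $N$ put
$$s=Nt,\qquad\zeta=Nz,\qquad\mu=p\,(G-iE_3)|_{t=0},\qquad\mathcal E=e^{iN\varphi+\mu s-p\zeta}.$$
There is $c_0>0$ with $|\mathcal E|\le e^{-c_0(s+\zeta)}$ for $y\in O$ and $s,\zeta\ge0$.

Let $\mathcal P$ be the space of polynomials in $(s,\zeta)$ whose coefficients are smooth functions of $y$ supported in $O$. We seek a formal series
$$\psi=\mathcal E\sum_{n\ge0}N^{-n}P^n,\qquad P^n\in\mathcal P^3,$$
that satisfies
$$N^{-2}(\partial_t+\Delta)\psi=0,\qquad \psi_3=N^{-1}K_1\psi=N^{-1}K_2\psi=0\ \text{ at }\zeta=0 .$$

Expand all coefficients in powers of $(t,z)=(s,\zeta)/N$. Each derivative costs at most one power of $N$. The derivative $\partial_1$ costs none, because $N\partial_1\varphi=O(Nt)=O(s)$. So, after division by $\mathcal E$, the four operators are power series in $N^{-1}$ acting on polynomials. By (6.3), their leading terms are

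$$(\partial_\zeta^2-2p\,\partial_\zeta)P,\qquad P_3,\qquad(\partial_\zeta-p)P_2+ipP_3,\qquad(\partial_s+G_0\partial_\zeta)P_1+\mathcal M(P_2,P_3).\tag{6.4}$$

The last three are evaluated at $\zeta=0$. The linear differential expression $\mathcal M$ comes from $\partial_1\operatorname{div}\psi$. It does not involve $P_1$, because the leading term of $N^{-1}\mathcal E^{-1}\operatorname{div}\psi$ is $ipP_2-(\partial_\zeta-p)P_3$.

System (6.4) can be solved in $\mathcal P^3$ for arbitrary polynomial right sides supported in $O$. Indeed, $\partial_\zeta^2-2p\partial_\zeta$ maps $\mathcal P$ onto itself, and it annihilates polynomials independent of $\zeta$. We add such polynomials to $P_3$, $P_2$ and $P_1$, in this order, to meet the three boundary conditions. For $P_2$ this requires division by $p$, and for $P_1$ an integration in $s$.

The homogeneous system has the solution $P^0=(a(y),0,0)$, where $a\not\equiv0$ is smooth and supported in $O$. All further $P^n$ can now be found recursively.

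Truncate the series to $n<L$. Multiply it by a fixed cutoff in $z$ that equals $1$ near $0$, and call the result $\psi^N$. The Taylor remainders of order $n$ of the coefficients are $O(N^{-n}(s+\zeta)^n)$. The decay of $\mathcal E$ absorbs all polynomial factors. The cutoff errors and $\psi^N(T)$ are exponentially small in $N$. Hence the last factor in (6.2) is $O(N^{2-L})$.

### Step 3: the contradiction

Fix a nonzero $\beta\in C_c^\infty(1,2)$ with $\beta\ge0$, and take
$$b_0=\operatorname{curl}\Big(\beta(Nz)\,\overline{\operatorname{curl}\psi^N(0)}\Big).$$
This field is divergence free and compactly supported in $\Omega_0$, and $|b_0|_k\le CN^{k+2}$. Since
$$\operatorname{curl}\psi^N(0)=Npa\,\mathcal E\,(e_2-ie_3)+O(1),$$
there is $c_1>0$ such that, for large $N$,
$$\int_{\Omega_0}b_0\cdot\psi^N(0)=\int_{\Omega_0}\beta(Nz)\,|\operatorname{curl}\psi^N(0)|^2\ge c_1N .$$
Now (6.2) gives $c_1N\le C_LN^{k+4-L}$. This is false for $L=k+4$ and large $N$. ∎

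## 7. Proof of Proposition 3

**(a)** Choose a smooth motion $\Gamma(t)$ with $V(0)=g-\mathrm{II}(e,e)$, and extend $e$ to a unit tangent field on $\Gamma(t)$. On $\Sigma$, put $V=0$ and let $e$ be the tangential part of $H_e$. The conditions
$$H=e,\qquad\operatorname{curl}H\times\nu=-Ve,\qquad\operatorname{div}H=0\qquad\text{on }\partial\Omega(t)$$
amount to prescribing $H$ and $\partial_\nu H$ there. The lateral boundary is noncharacteristic for the heat operator. By Borel's lemma there is a smooth $H$ with these Cauchy data such that $(\partial_t-\Delta)H$ vanishes to infinite order on the lateral boundary.

Such an error does not affect the derivation of (2.3), which now applies on all of $\partial\Omega(t)$. So $d=\operatorname{div}H$ has zero Cauchy data. It solves the heat equation to infinite order on the lateral boundary, and hence vanishes to infinite order there.

In a collar of $\partial\Omega_0$, solve the ordinary differential equation $\operatorname{div}(\phi\,\partial_z)=d(0)$ with $\phi=0$ at $z=0$. Then $\phi$ vanishes to infinite order at $z=0$. The field $H(0)-\phi\,\partial_z$ is divergence free and has zero flux through each boundary component. It therefore equals $\operatorname{curl}\mathbf A$ in the collar, for some smooth $\mathbf A$. Cut $\mathbf A$ off away from the boundary, and let $H_0$ be the curl of the result.

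Extend $H_0$ smoothly across the boundary. A Borel sum of $\sum_j t^j\Delta^jH_0/j!$ agrees with $H$ to infinite order on $\{0\}\times\partial\Omega_0$. It thus solves (1.1) up to flat errors. Finally, (2.1) gives $G_0=g$.

**(b)** Work in $\mathbb R^2\times\mathbb T$, with cylindrical radius $\varrho$ and azimuthal unit vector $e_{\rm az}$. Take
$$\Omega(t)=\{R(t)<\varrho<R_1\},\qquad H=f(\varrho,t)\,e_{\rm az}.$$
The bulk and front equations become
$$f_t=f_{\varrho\varrho}+\frac{f_\varrho}\varrho-\frac f{\varrho^2},\qquad f=1\ \text{ and }\ -R'=f_\varrho+\frac1R\quad\text{at }\varrho=R(t).$$
On the front, $G=f_\varrho$.

Let $R$ solve $R'=t-1/R$ with $R(0)=1$. By the Cauchy–Kovalevskaya theorem in the variable $\varrho-R(t)$, there is an analytic solution $f$ near $(1,0)$ with $f=1$ and $f_\varrho=-t$ on the front. At $(1,0)$ we have $f_t=f_\varrho=0$, so $f_{\varrho\varrho}=1$.

Choose $R_1>1$ close to $1$, and then $\epsilon>0$ small. For $|t|\le\epsilon$ we then have $f_{\varrho\varrho}>0$ on $[R(t),R_1]$ and $f(R_1,t)>1$. Set $H_e=H$ on $\Sigma=\{\varrho=R_1\}$.

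At the initial time $t=-\epsilon$ we have $G=\epsilon>0$, and convexity gives $f>1$ throughout the normal region. For $t>0$ we have $G=-t<0$, although $V=1/R-t$ remains positive. ∎
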